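# Artin groups quasi-isometric to right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Artin groups are quasi-isometric to a right-angled Artin group, with no assumption on type or dimension. The answer can be read from the subgraphs of the defining graph with at most four vertices, and it agrees with Haettel's criterion for cocompact cubulation. The proof decomposes a group quasi-isometric to a right-angled Artin group along a hierarchy of product regions, and locates the centres of dihedral subgroups in this hierarchy.

## 1. Introduction

### 1.1. Recognising right-angled geometry

Let $\Gamma$ be a finite simplicial graph with vertex set $S$, in which each edge $st$ has an integer label $m_{st}\ge 2$. The *Artin group* $A_\Gamma$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, having $m_{st}$ letters on each side. If all labels are $2$, it is a *right-angled Artin group* (RAAG).

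A basic step in the quasi-isometric classification of Artin groups is to decide which of them are quasi-isometric to a RAAG. The same problem for right-angled Coxeter groups is studied in [DL, CDEK]. For Artin groups, to our knowledge, only special cases were known. Behrstock–Neumann [BN, Theorem 5.3] determined the Artin groups quasi-isometric to a RAAG whose graph is a tree. The rigidity theorems of Huang–Osajda [HO] and Huang–Osajda–Vaskou [HOV] cover certain two-dimensional families. We solve the problem in general.

Call an edge $ab$ *large* if $m_{ab}\geq 3$. Its end $b$ is *dominated* if every neighbour $c\ne a$ of $b$ is joined to both $a$ and $b$ by edges labelled $2$. Consider the following condition.

> **(H)** Every large edge with even label has at least one dominated end, and every edge with odd label has two.

**Theorem A.** *An Artin group $A_\Gamma$ is quasi-isometric to a right-angled Artin group if and only if $\Gamma$ satisfies* (H).

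For example, the path $c,a,b$ with $m_{ca}=2$ and $m_{ab}=4$ satisfies (H). Its Artin group is quasi-isometric to the RAAG of a path with four vertices. This fails if we replace $4$ by $3$, or attach a pendant edge at $b$.

The proof uses the recent solution of the Parabolic Intersection Conjecture, a 2026 preprint [OAI]. In spherical type and in large type, that input can be replaced by [CGGW] and [CMV] respectively.

### 1.2. Consequences

Condition (H) is a rewording of the conditions in Haettel's cubulation criterion [Ha, Conjecture A]; see [HJP] for dimension two. The obstructions in those papers do not apply to our problem, because they are not quasi-isometry invariants. For instance, mapping class groups are quasi-isometric to CAT(0) cube complexes [Pe]. Among Artin groups, the two problems nevertheless have the same answer.

**Corollary B.** *For an Artin group $A_\Gamma$, the following are equivalent:*

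1. *$A_\Gamma$ is quasi-isometric to a RAAG;*
2. *every standard parabolic subgroup of rank at most four is quasi-isometric to a RAAG;*
3. *$A_\Gamma$ is virtually cocompactly cubulated.*

**Corollary C.** *No irreducible spherical or affine Artin group of rank at least three is quasi-isometric to a RAAG. If $\Gamma$ is connected and all its edges are large, then $A_\Gamma$ is quasi-isometric to a RAAG exactly when $\Gamma$ is a vertex, an edge, or a star with even labels.*

### 1.3. Outline

Section 2 collects the facts we need about Artin groups and RAAGs. In Section 3 we attach a hierarchy of subgroups to any group quasi-isometric to a RAAG.

Section 4 proves that (H) is necessary. If (H) fails at $ab$, we study the centraliser of the central element $z=(ab)^{m_{ab}}$ of $\langle a,b\rangle$. The main difficulty is that a group quasi-isometric to a product need not be virtually a product, as the lattices of Burger–Mozes [BM] and Leary–Minasyan [LM] show. A centraliser could therefore be much smaller than the product region around it. We rule this out for $z$. The conjugates of $a$ and $b$ then give a pattern of lines in a tree which cannot occur in a RAAG. This last step is a boundary version of the distinction in [BN] between Seifert pieces that do and do not meet the boundary of a graph manifold.

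Section 5 constructs the quasi-isometries. Section 6 proves the corollaries and gives examples.

## 2. Preliminary definitions and results

In this section we recall the results that we use, and derive some algebraic consequences of the failure of (H).

### 2.1. Parabolic subgroups

Let $A=A_\Gamma$, let $W$ be the associated Coxeter group, and let $PA=\ker(A\to W)$ be the group of *pure* elements. For $I\subseteq S$ write $A_I=\langle I\rangle$. Conjugates of these subgroups are *parabolic*. For a parabolic subgroup $Q$, put $PQ=Q\cap PA$.

**Theorem 2.1.**

1. [vdL] *$A_I$ is the Artin group of the subgraph spanned by $I$, and $A_I\cap A_J=A_{I\cap J}$.*
2. [BP] *A parabolic subgroup contained in $A_I$ is a parabolic subgroup of $A_I$.*
3. [OAI] *Every intersection of parabolic subgroups is parabolic.*
4. [GP, BP] *There is a homomorphism $\pi_I\colon PA\to PA_I$ which is the identity on $PA_I$.*

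Every subset of $A$ therefore lies in a smallest parabolic subgroup, its *parabolic closure* $\mathrm{Pc}$. Proper inclusions of parabolic subgroups raise the rank, so every closure is the closure of a finite subset. An element normalising a subset normalises its closure. In particular, an element commuting with $s^n$, where $s\in S$ and $n\neq0$, commutes with $s$: it normalises $\langle s\rangle$, and conjugation preserves exponent sums.

If $h\in PA$ normalises $A_I$, then $hxh^{-1}=\pi_I(h)x\pi_I(h)^{-1}$ for all $x\in PA_I$. So if $h\in PA$ normalises a parabolic subgroup $Q$, then
$$h=h_Q\,y,\qquad\text{where } h_Q\in PQ \text{ and } y \text{ centralises } PQ. \tag{2.1}$$

For an edge $st$ put $z_{st}=(st)^{m_{st}}$. This element is pure and central in $A_{\{s,t\}}$, and each non-trivial power of it has parabolic closure $A_{\{s,t\}}$.

Fix a large edge $ab$, and write $B=A_{\{a,b\}}$ and $z=z_{ab}$. The group $PB$ is the fundamental group of the complement of $m_{ab}$ lines through the origin of $\mathbb C^2$. Hence $PB=F\times\langle z\rangle$, where $F$ is the fundamental group of a sphere with $m_{ab}$ punctures. The loops around punctures are the images in $F$ of the elements $a'^{\pm2}$, where $a'$ runs over the $B$-conjugates of $a$ and $b$.

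Let $\perp$ be the set of vertices joined to both $a$ and $b$ by edges labelled $2$.

**Lemma 2.2.** *Let $n,n'\neq0$.*

1. *The centraliser $C(z^n)$ equals the normaliser $N(B)$.*
2. *If $h\in PA$ and $hz^nh^{-1}$ commutes with $z^{n'}$, then $h\in N(B)$.*
3. *If every common neighbour of $a$ and $b$ lies in $\perp$, then $N(B)=B\times A_\perp$.*
4. *If $A_X$ is irreducible, then every non-trivial parabolic subgroup of $A_X$ normalised by $PA_X$ equals $A_X$.*

*Proof.* (1) We have $\mathrm{Pc}(z^n)=B$. Conversely, $N(B)$ acts on the infinite cyclic centre of $B$ and preserves exponent sums, so it fixes $z$.

(2) Put $B'=hBh^{-1}$, $z'=hzh^{-1}$ and $\pi=\pi_{\{a,b\}}$. By (1), $z'^n$ normalises $B$. Since $\pi(z'^n)=z^n$ is central in $B$, the element $z'^n$ centralises $PB$. Thus $PB$ normalises $B'$. Symmetrically, $PB'$ normalises $B$.

For $x\in PB$ and $x'\in PB'$, the commutator $[x,x']$ therefore lies in $PB\cap PB'$, and so equals $[x,\pi(x')]$. As $\pi(PB')=PB$, the parabolic subgroup $B\cap B'$ contains $[PB,PB]$, which is non-abelian. Hence $B\cap B'=B$, and $B=B'$ by rank.

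(3) Let $s\notin\{a,b\}\cup{\perp}$, and say $s$ is not adjacent to $a$. Then
$$A=A_{S-s}*_{A_{S-\{s,a\}}}A_{S-a}.$$
By Deodhar's theorem [De] (see [Kr, §3.1]), $W_{\{a,b\}}$ can be conjugate to another standard parabolic subgroup only if some $W_{\{a,b,r\}}$ of rank three is finite and irreducible. There is no such $r$, so $B$ is not conjugate into $A_{S-a}$. Thus $B$ fixes exactly one vertex of the Bass–Serre tree, and $N(B)\le A_{S-s}$. Now intersect over all such $s$.

(4) After conjugating, the subgroup is $A_I$ with $\emptyset\ne I\subseteq X$. If $I\neq X$, choose non-commuting generators $s\in X-I$ and $s'\in I$. Then $s^2s's^{-2}\in A_I\cap A_{\{s,s'\}}=\langle s'\rangle$. So $s^2$ commutes with $s'$, and hence $s$ does too. This is a contradiction. ∎

We also need normalisers in rank three. For finite $W_I$, let $\Delta_I$ be the Garside element. Its square is pure and central in $A_I$.

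**Theorem 2.3** ([Pa, Go]). *Suppose $X=\{a,b,c\}$ spans a triangle and $A_X$ is irreducible. If $W_X$ is infinite, then $N_{A_X}(B)=B$. If $W_X$ is finite, then $B\times\langle\Delta_X^2\rangle$ has finite index in $N_{A_X}(B)$.*

### 2.2. Bad edges

Suppose that (H) fails at the edge $ab$. There are two cases.

- **Case I.** Some $c\notin{\perp}$ is adjacent to both $a$ and $b$. Put $c_a=c_b=c$ and $X=\{a,b,c\}$. The group $A_X$ is irreducible.
- **Case II.** There is no such vertex. Then each non-dominated end $s$ has a neighbour $c_s\notin\{a,b\}$ which is not adjacent to the other end.

If $m_{ab}$ is even, neither end is dominated. If $m_{ab}$ is odd, $a$ and $b$ are conjugate in $B$. So every $B$-conjugate $a'$ of $a$ or $b$ can be written as $\beta s\beta^{-1}$, where $\beta\in B$ and $c_s$ is defined. We call
$$u=\beta z_{sc_s}\beta^{-1}$$
a *witness* for $a'$. It is pure and commutes with $a'$.

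**Lemma 2.4.** *Let $u$ be a witness and let $n\ne0$.*

1. *$u^n\notin N(B)$.*
2. *Suppose $t\in PA$ commutes with $u^n$ and with a finite-index subgroup of $B$. In Case I, a non-zero power of $t$ centralises $PA_X$. In Case II, $t\in A_\perp$.*

*Proof.* In (2), $t$ commutes with powers of $a$ and $b$, and hence with $B$. So in both parts we may conjugate and assume that $u=z_{ac}$ with $c=c_a$. Note that $u^n\notin\langle a\rangle$.

(1) In Case II, and in Case I with $W_X$ infinite, we have $N(B)\cap A_{\{a,c\}}=\langle a\rangle$ by Lemma 2.2(3) or Theorem 2.3.

Suppose that we are in Case I with $W_X$ finite, and that $u^n\in N(B)$. After enlarging $n$, we have $u^n=\beta\Delta_X^{2k}$ with $\beta\in PB$. For each reflection $r\in W_X$, winding around its hyperplane defines a homomorphism $\phi_r\colon PA_X\to\mathbb Z$. It takes the value $1$ on $\Delta_I^2$ if $r\in W_I$, and vanishes on $PA_I$ otherwise. Taking $r=c$ gives $k=n$. Taking a reflection of full support gives $k=0$, a contradiction.

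(2) In Case I, $\mathrm{Pc}(B\cup\{u^n\})=A_X$, so $t$ normalises $A_X$. Write $t=t_Xy$ as in (2.1). Then $t_X$ commutes with $PB$ and $u^n$. By Theorem 2.3, a power of $t_X$ equals $z^p\delta$ with $\delta$ central in $A_X$. By (1), $p=0$.

In Case II, $t=\beta y$ with $\beta$ central in $B$ and $y\in A_\perp$. Consider the splitting $A=A_{S-c}*_{A_{S-\{b,c\}}}A_{S-b}$. If $\beta\neq1$, then $t$ and $u^n$ lie in different vertex groups and outside the edge group. So they do not commute. ∎

### 2.3. Right-angled Artin groups

Let $G$ be a RAAG. A *standard coset* is a coset $gG_\Lambda$ of a standard parabolic subgroup. It is convex in the Cayley graph. Two standard cosets are *parallel* if they are at finite Hausdorff distance, which happens exactly when they determine the same subgroup $gG_\Lambda g^{-1}$. We call a parallelism class simply a *class*, and identify it with this subgroup.

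Inclusion and intersection of classes correspond to coarse inclusion and coarse intersection of cosets; see [Hu, §§2–3]. The normaliser $Y^+$ of a class $Y$ is represented by the union of the cosets in $Y$. It is the direct product of $Y$ and another class. A class contained in a direct product of classes is the product of its intersections with them.

Every class decomposes as
$$Y=E\times U_1\times\cdots\times U_k,$$
where the *Euclidean part* $E$ is free abelian and each *factor* $U_i$ is irreducible and non-cyclic. We write $\mathrm{pr}_U$ for the nearest-point projection to a coset representing $U$. A *product coset* is a standard coset whose graph is a join. Distinct maximal product cosets are not parallel.

In the next two theorems, "uniform" means depending only on the groups and on the constants of $\varphi$.

**Theorem 2.5** ([KKL]; see [Hu, §2]). *A quasi-isometry $\varphi\colon E\times\prod U_i\to E'\times\prod U_i'$ of RAAGs matches the factors bijectively. After reindexing, there are uniform quasi-isometries $\varphi_i\colon U_i\to U_i'$ such that $\mathrm{pr}_{U_i'}\circ\varphi$ is uniformly close to $\varphi_i\circ\mathrm{pr}_{U_i}$.*

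**Theorem 2.6** ([AGM, §5.1]). *A quasi-isometry $\varphi$ of RAAGs sends each maximal product coset within uniform Hausdorff distance of a maximal product coset.*

For disconnected graphs, one first uses that quasi-isometries uniformly preserve cosets of one-ended free factors [PW].

We use two facts about Morse quasi-geodesics in a RAAG.

- A geodesic line is Morse if its subsegments lying in product cosets have bounded length. This follows from [CL, Theorem D], since the Cayley graph is also that of the right-angled Coxeter group obtained by doubling every vertex. In particular, every factor contains a Morse line.
- Spaces quasi-isometric to RAAGs have the Morse local-to-global property [RST]. That is, a path whose subpaths of a sufficiently large fixed length are uniform Morse quasi-geodesics is a Morse quasi-geodesic.

Finally, we use a theorem of Trofimov.

**Theorem 2.7** ([Tr]). *Let $\Theta$ be a connected, locally finite, vertex-transitive graph of polynomial growth. Its vertices have an $\mathrm{Aut}(\Theta)$-invariant partition into finite blocks, such that the induced permutation group on the blocks has finite point stabilisers.*

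## 3. Groups quasi-isometric to a RAAG

In this section $A$ is any finitely generated group quasi-isometric to a RAAG $G$. We build a hierarchy of classes in $G$, realise it by subgroups of $A$, and use it to decompose elements of $A$.

We fix a quasi-isometry and regard $A$ as a net in $G$. Then $A$ quasi-acts on $G$ with uniform constants. The symbol $\approx$ denotes finite Hausdorff distance.

### 3.1. The hierarchy of canonical classes

The following definition is modelled on Huang's stable subgraphs [Hu].

**Definition 3.1.** The *canonical* classes form the smallest family which contains $G$ and is closed under the following operations:

1. intersection;
2. passing from $Y$ to $Y^+$;
3. replacing one factor $U$ of $Y$ by a point, or by a maximal product coset of $U$.

This family is invariant under conjugation in $G$. It contains the Euclidean part of each of its members.

**Lemma 3.2.** *A quasi-isometry of $G$ sends each canonical coset within uniform Hausdorff distance of a canonical coset. In particular, $A$ acts on the set of canonical classes.*

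*Proof.* We show by induction on $n$ that this holds for the classes obtained in at most $n$ rounds of operations, with images of the same kind. There are finitely many $G$-orbits of standard cosets, so it suffices to treat one coset at a time.

Quasi-isometries respect coarse intersections, which handles (1). For (2), apply the inductive hypothesis to all cosets parallel to $Y$. This shows that the image of $Y^+$ is uniformly close to a subset of $Y'^+$, where $Y'$ is the image class. A quasi-inverse gives the other inclusion. For (3), apply Theorems 2.5 and 2.6. ∎

The next lemma turns quasi-actions on factors into actions; compare [Ma].

**Lemma 3.3.** *Suppose a group $H$ has a cobounded uniform quasi-action on a factor $U$. Then $H$ acts cocompactly on a connected locally finite graph that is coarsely equivariantly quasi-isometric to $U$.*

*Proof.* If $U$ is free, this is [MSW, Theorem 1].

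Otherwise $H$ permutes the maximal product cosets of $U$, and there is at least one. An irreducible RAAG has no non-trivial proper normal parabolic subgroup. So some finite tuple $\mathbf P$ of maximal product cosets has bounded coarse intersection, and the stabiliser of $\mathbf P$ has bounded orbits.

For $x\in U$, the map $h\mathbf P\mapsto hx$ is therefore well defined up to bounded error. Balls have finite preimage, since each ball meets finitely many product cosets. Join $h\mathbf P$ to $hh'\mathbf P$ whenever $d(x,h'x)\le R$. For large $R$, the Švarc–Milnor argument shows that this graph is as required. ∎

**Lemma 3.4.** *For each canonical class $Y$ there is a subgroup $H_Y\le A$ with $H_Y\approx Y$. Moreover, the stabiliser $N_Y$ of the class $Y$ satisfies $N_Y\approx Y^+$.*

*Proof.* We use a pigeonhole principle. Suppose a subgroup $H\approx Y$ permutes an indexed family of subsets $Y_i\subseteq Y$ up to uniform error, and each ball meets $Y_i$ for only finitely many indices. Then $\mathrm{Stab}_H(i)\approx Y_i$. Indeed, if $h\in H$ is near $Y_i$, then $h^{-1}i$ lies in a fixed finite set.

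Applying this to $A$ and the sets $Y^+$, indexed by the canonical classes $Y$, gives $N_Y\approx Y^+$.

Now induct on the operations. For (1), take $H_Y\cap H_{Y'}$. For (2), take $N_Y$. For (3), a finite-index subgroup of $H_Y$ quasi-acts coboundedly on $U$, by Theorem 2.5. Take the stabiliser of a vertex of the graph in Lemma 3.3, or the stabiliser of the maximal product coset, and apply the pigeonhole principle. ∎

The subgroup $H_Y$ is finitely generated, undistorted, and unique up to commensurability. Its commensurator is $N_Y$. Inclusions of classes correspond to virtual inclusions of subgroups. If $Y$ is Euclidean, we take $H_Y$ to be free abelian.

Let $U$ be a factor of a canonical class $Y=E\times U\times\cdots$, and let $T(U)$ be the smallest canonical class containing $U$. Since $E\times U$ is canonical, $T(U)=E_U\times U$ with $E_U\subseteq E$. Put
$$K_U=H_{T(U)},\qquad N_U=N_{T(U)}.$$
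The group $N_U$ quasi-acts on $T(U)^+$ and preserves its factor $U$. Lemma 3.3 gives an action of $N_U$ on a locally finite graph $\Omega_U$. Orbits in $\Omega_U$ correspond to the $\mathrm{pr}_U$-images of orbits in $G$. The subgroup $K_U$ acts cocompactly, with vertex stabilisers commensurable to $H_{E_U}$.

**Lemma 3.5.** *Let $Y=E\times U_1\times\cdots\times U_k$ be canonical. Then $H_Y$ and $N_Y$ are virtually contained in each $N_{U_i}$. A finite-index subgroup of $H_Y$ acts cocompactly on $\prod\Omega_{U_i}$, with vertex stabilisers commensurable to $H_E$.*

*Proof.* A finite-index subgroup of $H_Y$ preserves the factor $U_i$. For $g$ in this subgroup, $g^{\pm1}T(U_i)$ is a canonical class in $Y$ which projects coarsely onto $U_i$. It therefore contains $U_i$, and so contains $T(U_i)$. Thus $gT(U_i)=T(U_i)$.

For $N_Y$, apply the same argument to $Y^+$. The last assertion follows from $H_Y\approx Y$. ∎

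### 3.2. Morse elements and supports

Call $g\in N_U$ *Morse on $U$* if its orbit $\ell$ in $\Omega_U$ is a Morse quasi-geodesic. Let $\mathrm{Stab}(\ell)\le N_U$ be the subgroup fixing both endpoints of $\ell$. It contains every element of $N_U$ that commutes with a non-trivial power of $g$.

By the Morse property, each orbit of $\mathrm{Stab}(\ell)$ stays at bounded distance from $\ell$. So $\mathrm{Stab}(\ell)$ acts cocompactly on a two-ended locally finite graph. Choose a half $D$ of its vertex set, cut off by finitely many edges. The formula $|D\setminus hD|-|hD\setminus D|$ defines a homomorphism
$$\tau\colon\mathrm{Stab}(\ell)\to\mathbb Z.$$
Its kernel has finite orbits, and every element outside the kernel is Morse with axis $\ell$. Since $U$ is not two-ended, **no subgroup of $\mathrm{Stab}(\ell)$ acts cocompactly on $\Omega_U$.**

**Lemma 3.6.**

1. *Every subgroup of $N_U$ acting cocompactly on $\Omega_U$ contains an element that is Morse on $U$.*
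2. *If $g\in N_U$ has infinite orbits on $\Omega_U$, and no non-trivial power of $g$ preserves a maximal product coset of $U$, then $g$ is Morse on $U$.*

*Proof.* (1) Fix a Morse line in $\Omega_U$ and a large integer $L$. There are finitely many orbits of oriented paths of length $L$. So some element $h$ carries a subpath of length $L$ of the line to a later, disjoint one. Concatenate the $\langle h\rangle$-translates of the segment between their initial points. Each subpath of length $L$ of the result is a translate of a subpath of the line. By the local-to-global property, $h$ is Morse.

(2) We work in $U$. The orbit $(g^nx)$ is proper, since $\Omega_U$ is locally finite.

We claim that for each $R$, no product coset is $R$-close to both $g^ix$ and $g^jx$ when $|i-j|$ is large. Otherwise, by local finiteness, a single maximal product coset $P$ is uniformly close to $g^jx$ for infinitely many $j$. The cosets $g^{-j}P$ are then all close to $x$, so two of them coincide. This contradicts the hypothesis.

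Join consecutive orbit points by geodesics to form an edge path $\gamma$. The carrier of a hyperplane is a single edge or lies in a product coset. Hence there is a $T$ such that the times at which $\gamma$ crosses any given hyperplane lie in an interval of length less than $T$.

Let $y_l$ be the median of $\gamma(-n)$, $\gamma(lT)$ and $\gamma(n)$ for large $n$. It is independent of $n$ and within $2T$ of $\gamma(lT)$. A hyperplane separating the two ends of $\gamma$ separates exactly one consecutive pair $y_l,y_{l+1}$. Any other hyperplane separates no such pair. So the $y_l$ lie in order on a geodesic line. By properness, the orbit is a quasi-geodesic at bounded distance from this line. By the claim, the line spends bounded time in product cosets, so it is Morse. ∎

For $g\in A$ of infinite order, define its *support* $\Sigma(g)$ to be the smallest canonical class $Y$ such that $H_Y$ contains a non-trivial power of $g$. Then $C(g)\le N_{\Sigma(g)}$.

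**Lemma 3.7.** *Let $U$ be a factor of $\Sigma(g)$.*

1. *A power of $g$ is Morse on $U$.*
2. *If $g'$ commutes with $g$, and a power of $g'$ in $N_U$ has infinite orbits on $\Omega_U$, then $U$ is a factor of $\Sigma(g')$.*

*Proof.* (1) Otherwise, by Lemma 3.6, a power of $g$ fixes a vertex of $\Omega_U$ or preserves a maximal product coset. Operation (3) then gives a smaller support.

(2) Since $g$ and $g'$ commute, $\Sigma(g')\subseteq\Sigma(g)^+$ and $\Sigma(g)\subseteq\Sigma(g')^+$. By the first inclusion, $U'=U\cap\Sigma(g')$ is a direct factor of $\Sigma(g')$. It is non-trivial because the orbits are infinite. By the second inclusion, $U$ is the product of $U'$ and another class. As $U$ is irreducible, $U'=U$. ∎

### 3.3. Components of an element

Write $\|g\|=\lim|g^n|/n$ for the stable word length in $A$. It is invariant under conjugation and subadditive on commuting elements.

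**Lemma 3.8.** *Suppose a finitely generated subgroup $M\le A$ commensurates an undistorted free abelian subgroup $Z$ of finite rank. Then*
$$Z\otimes\mathbb Q=\mathrm{Fix}\oplus\mathrm{Rot},$$
*where $\mathrm{Fix}$ is the subspace fixed by $M$ and $\mathrm{Rot}$ is spanned by the vectors $mv-v$. Every element of $Z\cap\mathrm{Fix}$ has a non-zero power centralising $M$.*

*Proof.* Stable length extends to an $M$-invariant norm on $Z\otimes\mathbb R$. So there is an invariant inner product, for which the two rational subspaces are orthogonal complements. For the last assertion, choose a power that commutes with each generator of $M$. ∎

The next lemma extracts the "$U$-component" of an element. Its first step adapts the usual argument that centralisers act cocompactly on minimal sets [Ru].

**Lemma 3.9.** *Let $g\in N_U$ be Morse on $U$ with axis $\ell$, and let $M\le\mathrm{Stab}(\ell)$ be finitely generated. Then some $t\in K_U\cap\mathrm{Stab}(\ell)$ with $\tau(t)\neq0$ centralises $M$.*

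*Proof.* Put $K=K_U$. Fix a vertex $x\in\Omega_U$ and a free abelian subgroup $Z$ of finite index in the stabiliser $K_x$. It is undistorted and commensurated by $N_U$.

**Step 1: some $t_0\in K\cap\mathrm{Stab}(\ell)$ has $\tau(t_0)\ne0$.** Choose $h_n\in K$ with $h_nx$ at bounded distance from $g^nx$. The elements $g_n=h_n^{-1}gh_n$ move $x$ a bounded distance. They lie in $KgK$, which is a finite union of left cosets of $K$. Hence they lie in finitely many left cosets of $Z$. Passing to a subsequence, write $g_n=\gamma e_n$ with $e_n\in Z$.

Replacing $h_n$ by $h_nf$, where $f\in Z\cap\gamma Z\gamma^{-1}$, multiplies $e_n$ by $(\gamma^{-1}f^{-1}\gamma)f$. By Lemma 3.8, these elements together with $C_Z(\gamma)$ generate a finite-index subgroup of $Z$. After such replacements and a further subsequence, we may therefore assume that $g_n=\gamma'e_n'$. Here $\gamma'\in\gamma Z$ is fixed and $e_n'\in Z$ commutes with $\gamma'$.

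Now $\|e_n'\|\le\|g\|+\|\gamma'\|$, so the $e'_n$ take finitely many values. Thus $g_n=g_{n'}$ with $n'-n$ arbitrarily large. The element $t_0=h_{n'}h_n^{-1}$ commutes with $g$ and moves $h_nx$ far along $\ell$. So $\tau(t_0)\neq0$.

**Step 2: making the element commute with $M$.** Let $D=K\cap\mathrm{Stab}(\ell)$. The group $D\cap\ker\tau$ is virtually contained in $Z$. So it has a characteristic finite-index subgroup $Z_0\le Z$. The element $t_0$ acts on $Z_0$ by an integer matrix preserving a norm, and hence with finite order. For some $n>0$, the group $D'=Z_0\times\langle t_0^n\rangle$ is therefore abelian and of finite index in $D$. It is undistorted, because $Z_0$ is undistorted, has finite orbits on $\Omega_U$, and $t_0$ translates along $\ell$.

The group $M$ commensurates $D'$ and preserves $\tau$. In the decomposition of Lemma 3.8, $\tau$ vanishes on $\mathrm{Rot}$, so it does not vanish on $\mathrm{Fix}$. This gives $t$. ∎

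## 4. Condition (H) is necessary

In this section we assume that $A=A_\Gamma$ is quasi-isometric to a RAAG and that (H) fails at $ab$. We keep the notation of Sections 2.1 and 2.2. We first show that the support of $z$ is Euclidean, and then derive a contradiction.

### 4.1. The support of the dihedral centre

**Proposition 4.1.** *The class $\Sigma(z)$ is Euclidean.*

*Proof.* Suppose that $\Sigma(z)=E\times U_1\times\cdots\times U_r$ with $r\geq1$, and put $Z=H_E$. By Lemma 3.7, a power of $z$ is Morse on each $U_j$. Denote its axis by $\ell_j$ and the associated homomorphism by $\tau_j$. We will show that a subgroup acting cocompactly on $\Omega_{U_1}$ lies in $\mathrm{Stab}(\ell_1)$, which is impossible.

**Step 1: decomposing $z$.** Fix $j$. Since $B$ centralises $z$, a finite-index subgroup $B_0\le B$ lies in $\mathrm{Stab}(\ell_j)$.

We use an averaging idea from [HJP]. The transfer of $\tau_j|_{B_0}$ is a homomorphism $B\to\mathbb Z$, which is non-zero on the central element $z$. So it is non-zero on $a$ or on $b$. Its value on a generator is a sum of values of $\tau_j$ on powers of conjugates of that generator. Hence $\tau_j$ is non-zero on a power of some $B$-conjugate $a'$ of $a$ or $b$.

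By Lemma 3.7(2), $U_j$ is a factor of $\Sigma(a')$. A witness $u$ for $a'$ commutes with $a'$, so some power $u^n$ lies in $\mathrm{Stab}(\ell_j)$. Lemma 3.9 gives $t_j\in K_{U_j}$ with $\tau_j(t_j)\neq0$, commuting with $B_0$ and $u^n$.

After taking a power, $t_j$ is pure, lies in $H_{\Sigma(z)}$, and lies in every $\mathrm{Stab}(\ell_i)$. By Lemma 2.4, we may also assume that $t_j$ centralises $PA_X$ in Case I, and that $t_j\in A_\perp$ in Case II. Since $T(U_j)\subseteq E\times U_j$, we have $\tau_i(t_j)=0$ for $i\ne j$.

Choose $N>0$ and $t\in\langle t_1,\dots,t_r\rangle$ such that every $\tau_i$ vanishes on $z^Nt^{-1}$. The elements $z$ and $t$ commute. By Lemma 3.5, after replacing $z^N$ and $t$ by a common power,
$$\zeta:=z^Nt^{-1}\in Z. \tag{4.1}$$

**Step 2: Case II.** Here $t\in A_\perp$. So for $n\neq0$, the closure $\mathrm{Pc}(\zeta^n)$ has the form $B\times Q$ with $Q\le A_\perp$.

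Let $h\in H_{\Sigma(z)}\cap PA$. It commensurates $Z$, so some $\zeta'=h\zeta^nh^{-1}$ with $n\neq0$ lies in $Z$ and commutes with $\zeta$. Thus $\zeta'$ is a pure element normalising $\mathrm{Pc}(\zeta)$. As $z$ is central in $\mathrm{Pc}(\zeta)$, equation (2.1) shows that $\zeta'$ commutes with $z$.

By Lemma 2.2(3), the group $C(z)=B\times A_\perp$ is parabolic. It therefore contains $\mathrm{Pc}(\zeta')$, which contains $hBh^{-1}$. By Lemma 2.2(2), $h$ commutes with $z$. So $H_{\Sigma(z)}$ is virtually contained in $\mathrm{Stab}(\ell_1)$, a contradiction.

**Step 3: Case I.** Put $U=U_1$, $K=K_U$ and $M=PA_X$. We have $\Sigma(t_1)\subseteq T(U)$, and equality holds by Lemma 3.7(2). Since $M$ centralises $t_1$, it follows that
$$M\le\mathrm{Stab}(\ell_1)\le N_U.$$

**Claim.** *Some non-trivial element of $M$ centralises a finite-index subgroup of $K$.*

We first finish the proof assuming the claim. The elements of $M$ that centralise a finite-index subgroup of $K$ form a normal subgroup of $M$, because $M$ commensurates $K$. By Lemma 2.2(4), its parabolic closure is $A_X$, and finitely many of its elements already have this closure. Hence a finite-index subgroup $K'\le K\cap PA$ normalises $A_X$.

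For $k\in K'$, write $k=k_Xy$ as in (2.1). Then $k_X\in M\le\mathrm{Stab}(\ell_1)$. Also $y\in N_U$ commutes with $z$, so $y\in\mathrm{Stab}(\ell_1)$. Thus $K'\le\mathrm{Stab}(\ell_1)$, a contradiction.

**Proof of the claim.** Write
$$Y=T(U)^+=E'\times U\times V_1\times\cdots\times V_s,\qquad Z'=H_{E'}.$$
The group $N_U$ commensurates $Z'$. Since $T(U)$ is a direct factor of $\Sigma(z)$, we have $\Sigma(z)\subseteq Y$. Both $E$ and $E'$ are central in the canonical class $Y\cap E^+$, so they lie in its Euclidean part. Therefore finite-index subgroups of $Z$ and $Z'$ commute.

Choose $L=H_{E\times U}$ inside $N_U$ and all the $N_{V_l}$. Shrink $K$ and $Z$ by finite index so that they lie in $L$, replacing (4.1) by a power. Let $\Theta$ be an $L$-orbit of vertices in $\prod\Omega_{V_l}$. A finite generating set of $L$ makes $\Theta$ a connected, locally finite graph on which $L$ acts transitively.

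The classes $E\times U$ and $E$ have the same projection to $\prod V_l$. So the abelian group $Z$ has finitely many orbits on $\Theta$, and $\Theta$ has polynomial growth. The class $T(U)$ has bounded projection to $\prod V_l$, so $K$ has finite orbits on $\Theta$. By Theorem 2.7, a finite-index subgroup $K_1\le K$ preserves every block of an invariant partition into finite blocks.

Let $k\in K_1$ and $f\in Z$, with $kfk^{-1}\in Z$. The commutator $kfk^{-1}f^{-1}$ preserves every block, so it has finite orbits on each $\Omega_{V_l}$. It also has finite orbits on $\Omega_U$, since it lies in $Z$. By Lemma 3.5, it has a power in $Z'$.

Thus, for the action of $K_1$ on $Z\otimes\mathbb Q$, the subspace $\mathrm{Rot}$ lies in $(Z\cap Z')\otimes\mathbb Q$. By Lemma 3.8, after taking another power of (4.1),
$$\zeta=\xi e,\qquad\text{where } \xi\in Z \text{ centralises } K_1 \text{ and } e\in Z\cap Z'.$$

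Let $u=z_{ac}\in M$, and denote conjugation by $u$ with a bar. Since $u$ commensurates $Z'$, suitable powers of $e$ and $\bar e$ commute with each other and with suitable powers of $\xi$ and $\bar\xi$. Also $t=\bar t$ commutes with $z$ and $\bar z$. So for some $p>0$,
$$w:=[z^{Np},\bar z^{Np}]=[\zeta^p,\bar\zeta^p]=[\xi^p,\bar\xi^p].$$
The first expression shows that $w\in M$. It also shows that $w\neq1$, by Lemmas 2.2(2) and 2.4(1). The last expression shows that $w$ centralises $K_1\cap uK_1u^{-1}$, which has finite index in $K$. ∎

### 4.2. The line pattern

Put $Y=\Sigma(z)^+$ and $P=C(z)\cap PA$.

**Lemma 4.2.** *We have $P\approx Y$, and $P=F\times R$ for some subgroup $R$. There are a factor $U$ of $Y$ and a quasi-isometry $q\colon F\to U$ such that $\mathrm{pr}_U|_P$ is at bounded distance from the composition $P\to F\to U$.*

*Proof.* By Proposition 4.1, $H_{\Sigma(z)}$ is abelian. If $h\in N_{\Sigma(z)}\cap PA$, then powers of $hzh^{-1}$ and $z$ lie in this group, and so commute. By Lemma 2.2(2), $h\in C(z)$. Thus $P=N_{\Sigma(z)}\cap PA\approx Y$.

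By (2.1), $P=PB\times(P\cap\ker\pi_{\{a,b\}})$. Hence $P=F\times R$.

Choose a finite-index subgroup $F_0\times R_0$ which lies in $N_U$ for every factor $U$ of $Y$. As $F_0$ is not virtually abelian, Lemma 3.5 gives a factor $U$ such that $F_0$ has infinite orbits on $\Omega_U$. By Lemma 3.6, some $fr\in F_0\times R_0$ is Morse on $U$, with axis $\ell$. Both $f$ and $r$ commute with $fr$, so they lie in $\mathrm{Stab}(\ell)$.

Suppose that some element of $R_0\cap\mathrm{Stab}(\ell)$ has $\tau\neq0$. Then $F_0\le\mathrm{Stab}(\ell)$. As $F_0$ has infinite orbits, it also contains an element with $\tau\ne0$. So $R_0\le\mathrm{Stab}(\ell)$ as well, contradicting cocompactness.

It follows that $\tau(r)=0$ and $\tau(f)\neq0$. Hence $R_0\le\mathrm{Stab}(\ell)$, and then $R_0\le\ker\tau$. So $R_0$ has finite orbits, and $F_0$ acts cocompactly on $\Omega_U$.

A vertex stabiliser in $F_0\times R_0$ is commensurated. It is finitely generated, being at finite distance from a fibre of $Y\to U$. Its projection to $F_0$ is thus finitely generated and commensurated. This projection has finite orbits, so it has infinite index. Such a subgroup of a free group is trivial. Therefore $F_0$ acts freely, and its orbit map gives $q$. ∎

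*Proof of necessity in Theorem A.* The RAAG $U$ of Lemma 4.2 is quasi-isometric to a free group. So it is free, and its Cayley graph is a tree.

Let $a'$ be a $B$-conjugate of $a$ or $b$, and let $u$ be a witness for it. By Lemma 2.4(1), $B\cap uBu^{-1}$ is a proper parabolic subgroup of $B$. It contains $a'$, so it equals $\langle a'\rangle$.

The group $P\cap uPu^{-1}$ normalises both $B$ and $uBu^{-1}$, and therefore commutes with $a'$. It also contains $a'^2$. Its image in $F$ is thus a cyclic group containing the image of $a'^2$.

On the other hand, $P\cap uPu^{-1}$ is at finite distance from the class $Y\cap uY$, whose projection to $U$ is a standard coset. We conclude that **$q$ sends the axis of every loop around a puncture to within finite distance of a standard line $g\langle x\rangle$ of $U$.**

Fix a standard generator $x_0$ of $U$. Let $O\subset\partial U$ consist of the infinite reduced words beginning with $x_0^{\pm1}$. This set is non-empty, proper, open and closed. It does not separate the two endpoints of any standard line. Pulling back by $q$, we partition $\partial F$ into two non-empty closed sets, without separating the fixed points of any loop around a puncture.

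Realise $F$ as a convex cocompact Fuchsian group uniformising a sphere with $m_{ab}$ funnels. Then $\partial F$ is a Cantor set in the circle. Its complementary intervals are bounded exactly by the pairs of fixed points above. Add each interval to the part containing its endpoints. Since the lengths of the intervals tend to zero, this partitions the circle into two non-empty closed sets. This is impossible. ∎

## 5. Condition (H) is sufficient

In this section we remove large edges one at a time, without changing the quasi-isometry type. The first lemma is in the spirit of [JS], and the second uses the method of [PW].

**Lemma 5.1.** *Let $G_0\geq D\times C$ and $V,V'\geq D$, with all these groups finitely generated. Let $\varphi\colon V\to V'$ be a bi-Lipschitz bijection with $\varphi(1)=1$ and $\varphi(vd)=\varphi(v)d$ for all $d\in D$. Then*
$$G_0*_{D\times C}(V\times C)\quad\text{and}\quad G_0*_{D\times C}(V'\times C)$$
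*are bi-Lipschitz equivalent.*

*Proof.* Choose left transversals containing $1$ for $D\times C$ in $G_0$ and for $D$ in $V$. The map $\varphi$ sends the latter to a transversal for $D$ in $V'$. Define a bijection by applying $\varphi$ to the $V$-letters of normal forms. On each left coset of $G_0$ it is a left translation. On each left coset of $V\times C$ it is a translate of $\varphi\times\mathrm{id}$. So it is Lipschitz, and the same argument applies to its inverse. ∎

**Lemma 5.2.** *For $k\ge2$, there is a bi-Lipschitz bijection $\langle a\rangle*\mathbb Z/k\to\langle a\rangle*\langle y\rangle$ which fixes $1$ and commutes with right multiplication by $a$. Here $a$ and $y$ have infinite order.*

*Proof.* A *tree of lines* is built from a root copy of $\mathbb Z$ by repeatedly attaching further copies. The origin of each new line is joined by an edge to a point of an earlier line, and the new line is called a *child* of that point.

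Both groups are bi-Lipschitz to trees of lines, in which the lines are the left cosets of $\langle a\rangle$. In the first, every point has $k-1$ children, except that origins of non-root lines have none. In the second, every point has two children, except that origins of non-root lines have one.

The following moves only change attaching edges. Each changes distances by a bounded factor.

In the second tree, on each non-root line, move one child from $p$ to $p+1$ for every $p\geq0$. The result is the first tree with $k=3$.

In the first tree, at each point with children $\lambda_1,\dots,\lambda_{k-1}$, reattach $\lambda_{i+1}$ to the origin of $\lambda_i$ for $1\le i<k-1$. Then, on each line whose origin still has no child, move the child at $p$ to $p-1$ for every $p\ge1$. Now every point has exactly one child. This tree of lines does not depend on $k$, up to an isomorphism preserving the root and the coordinate on each line. ∎

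*Proof of sufficiency in Theorem A.* We induct on the number of large edges. Let $ab$ be a large edge with $b$ dominated. Let $J$ be the set of neighbours of $b$ other than $a$, and put
$$V'=\langle w\rangle\times(\langle a\rangle*\langle y\rangle).$$

Suppose that $m_{ab}=2k$. Then $A=A_{S-b}*_{\langle a\rangle\times A_J}(B\times A_J)$. With $x=ab$, we have $B=\langle a,x\mid[a,x^k]\rangle$ and $B/\langle x^k\rangle=\langle a\rangle*\mathbb Z/k$. Let $\chi\colon B\to\mathbb Z$ send $a$ to $0$ and $x$ to $1$. The map
$$v\longmapsto\big(\lfloor\chi(v)/k\rfloor,\ v\langle x^k\rangle\big)$$
is a bi-Lipschitz bijection from $B$ to $\mathbb Z\times(\langle a\rangle*\mathbb Z/k)$. It fixes $1$ and commutes with right multiplication by $a$. By Lemmas 5.1 and 5.2, we may replace $B$ by $V'$ in the amalgam.

Suppose that $m_{ab}$ is odd. Then both ends are dominated, so $A=A_{S-\{a,b\}}*_{A_J}(B\times A_J)$. The groups $B$ and $V'$ are quasi-isometric and non-amenable, and hence bi-Lipschitz equivalent [Wh]. By Lemma 5.1 with $D$ trivial, we may again replace $B$ by $V'$.

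In both cases we obtain an Artin group. Its graph is obtained by deleting $b$, adding a path $a,w,y$, and joining $w$ and $y$ to all of $J$. All new edges have label $2$, so there is one large edge fewer.

It remains to check (H). A dominated end lies on only one large edge. So a dominated end $b_1$ of another large edge $a_1b_1$ differs from $a$ and $b$, and it gains neighbours only if $b_1\in J$. In that case $m_{a_1b}=2$, so $a_1\in J$ too. The new vertices are then joined to both $a_1$ and $b_1$ by edges labelled $2$. Thus $b_1$ is still dominated. ∎

## 6. Consequences and examples

*Proof of Corollary B.* Condition (H) passes to induced subgraphs, and a failure at $ab$ is visible on $\{a,b,c_a,c_b\}$. So (1) and (2) are equivalent by Theorem A.

Haettel [Ha, Theorems C and D] proves that (H) is equivalent to (3), provided that $C(s^n)=C(s)$ for all $s\in S$ and $n\geq1$. We observed in Section 2.1 that this follows from Theorem 2.1. ∎

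*Proof of Corollary C.* An irreducible spherical or affine Artin group of rank at least three has a complete defining graph. This graph has a large edge as in Case I, so (H) fails.

If all edges are large, then the dominated ends are exactly the vertices of valence one. So (H) says that every edge has an end of valence one, and every odd edge has two. ∎

**Example 6.1** (Cycles). Let $\Gamma$ be a cycle of length at least four. No edge lies in a triangle and no vertex has valence one, so no large edge has a dominated end. Hence $A_\Gamma$ is quasi-isometric to a RAAG only when it is right-angled itself.

**Example 6.2** (Higher dimension). Join both ends of an edge $ab$ labelled $3$ to every vertex of a right-angled graph $\Lambda$, using edges labelled $2$. The resulting graph satisfies (H). If we add a new vertex adjacent to $a$ but not to $b$, then the group is no longer quasi-isometric to any RAAG, whatever the new labels and whatever other edges meet the new vertex.

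The bijections of Section 5 are not equivariant, which leaves the following question open.

**Question.** Is every Artin group satisfying (H) commensurable with a right-angled Artin group?
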